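# Model categories for filter quotients without model filters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rasekh constructs a model structure on the filter quotient of a model category, provided that the filter is strictly compatible with the given model structure. We construct model categories from purely ∞-categorical hypotheses instead. They present all right exact filter quotients of presentable ∞-categories. They also present every finitely bicomplete ∞-category with universal finite colimits, in particular every elementary ∞-topos, and every stable ∞-category.

## 1. Introduction

As in [R1], a *model category* is understood in Quillen's original sense: it has all finite limits and finite colimits. It *presents* its ∞-categorical localization at the weak equivalences. *Finitely bicomplete* means having finite limits and finite colimits. We work in a universe in which the given ∞-category is small.

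### Previous results

Presentable ∞-categories are exactly those presented by combinatorial model categories ([D], [HTT, A.3.7.6]). Which other ∞-categories come from model categories is asked in [R1, §1.4]; see also [AC].

The best result I know for filter quotients is Rasekh's [R1], which is applied to type theory in [R3]. Let 𝓜 be a model category and Φ a *model filter*: a filter of fibrant, strictly subterminal objects U such that −×U preserves cofibrations and weak equivalences. Then 𝓜_Φ inherits a model structure. In the simplicial case, with each U cofibrant, it presents the filter quotient ∞-category

$$C_\Phi=\operatorname{colim}_{U\in\Phi}C_{/U}$$

of [R2], where C is the ∞-category presented by 𝓜.

For larger classes of ∞-categories, presentations of other kinds are known:

- cofibration categories for finitely cocomplete ∞-categories [S];
- tribes for finitely complete ones [KS];
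- π-tribes for locally cartesian closed ones [Ch];
- strict models of type theory for elementary ∞-toposes, announced in [M].

These structures need not have all finite limits and colimits, nor the two weak factorization systems of a model category. Embedding C in a presentable ∞-category does not supply them, because strict limits and colimits in a model of the latter need not have their homotopy types in C.

### New results

**Theorem A.** *Let C be a finitely bicomplete ∞-category that is presentable or has universal finite colimits. Let Φ be any filter of subterminal objects U of C such that −×U preserves finite colimits. Then C_Φ is presented by a model category in which every object is cofibrant.*

No model category for C is assumed. The filter need not lift to strictly subterminal objects, and there is no condition on cofibrations. In fact one need not start from a filter quotient at all.

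**Theorem B.** *Let C be a finitely bicomplete ∞-category.*

1. *If finite colimits in C are universal, then C is presented by a proper model category. This includes all finitely cocomplete locally cartesian closed ∞-categories, hence all elementary ∞-toposes.*
2. *If C is pointed and pushouts are universal, then C is presented by a proper model category. This includes all stable ∞-categories.*
3. *If C is a filtered colimit of presentable ∞-categories along right adjoints that preserve finite colimits, then C is presented by a model category.*
4. *With no further hypothesis, C is presented by a finitely bicomplete category satisfying all the model category axioms, except that the (trivial cofibration, fibration) factorization is asserted only for maps with fibrant target.*

Part 2 covers, for example, finite spectra and all Verdier quotients. By contrast, pointed categories have no nontrivial filter quotients.

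The model category constructed here is a new category, not 𝓜_Φ. It is small in the universe in which C is small; for large C, I do not claim that it is locally small in the original universe. I do not know whether the restriction in part 4 can always be removed.

**Remark.** The hypothesis on −×U in Theorem A cannot be dropped, and some such hypothesis is also needed in [R1]. Take the lattice of subspaces of a vector space with basis x_{ij}, y_{ij} (i,j ≥ 0). Give it the model structure whose weak equivalences are the isomorphisms, so that every filter is a model filter. Put

$$v_m=\langle x_{ij},y_{ij}:i\ge m\rangle,\qquad u_m=v_m+\langle x_{ij}+y_{ij}:j\ge m\rangle ,$$

and let Φ be generated by the u_m. In the quotient, the upper bounds of ⟨x_{ij}⟩ and ⟨y_{ij}⟩ are the subspaces containing some v_m. None is least, because v_m∩u_k ⊄ v_{m+1} for every k. So the quotient lacks binary coproducts.

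### Method

We glue finite complexes from simplices labelled by free term algebras. Variables represent fibrations, and operation symbols represent solutions of lifting problems. Freeness keeps strict limits and colimits finite.

Several ideas come from elsewhere: finite complexes as models [S], lifts as algebraic operations [N], generalization of terms [P], and the factorization associated with a reflection [CHK]. The mapping cylinder in §7 is modelled on the relative join of simplicial sets.

## 2. A factorization condition

Fix a finitely bicomplete C, with Yoneda embedding y: C → P(C). We treat two versions in parallel: the *unpointed version* and, when C has a zero object, the *pointed version*.

Let 𝒦 ⊂ P(C) be the smallest full subcategory that contains the representables, is closed under pushouts and, in the unpointed version, contains ∅. The functor y: C → 𝒦 has a left adjoint L. An *L-equivalence* is a map of 𝒦 inverted by L.

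A map Z → Y is *representable* if its pullback along every yc → Y has representable source. If moreover Y ∈ 𝒦, then Z ∈ 𝒦, since colimits in P(C) are universal. Consider the following condition.

**(F)** Every map in 𝒦 is an L-equivalence followed by a representable map p such that every square from an L-equivalence to p has a diagonal filler.

**Theorem C.** *If (F) holds in either version, then C is presented by a left proper model category. In the unpointed version every object is cofibrant.*

**Proposition 1.** *Under the hypothesis of B(2), the pointed version of (F) holds. The unpointed version holds under the hypothesis of B(1), and for presentable C. It passes to slices over subterminal objects, and to filtered colimits along right adjoints preserving finite colimits.*

*Proof. Universal colimits.* For Y ∈ 𝒦 over yc and a map c′ → c, we have

$$L(Y\times_{yc}yc')\simeq LY\times_c c'. \tag{1}$$

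Indeed, this holds for representable Y, and both sides preserve the colimits that generate 𝒦. Hence X → Y×_{yLY} yLX → Y is a factorization as in (F). In a stable ∞-category pushouts are universal because they are pullbacks.

*Presentable C.* Let R(Y) be the ∞-category of representable maps into Y ∈ 𝒦. By descent, it is an iterated finite limit of slices C_{/c} along right adjoints. So it is presentable, and the pullback functors R(Y) → C_{/c} are right adjoints [HTT, 5.5.3.18]. Thus every representable over Y has a reflection into R(Y). Taking finite colimits, every X ∈ 𝒦_{/Y} has a reflection X → ℓX.

The formula

$$\operatorname{Map}_Y(X,\;Y\times_{yLY}yc)\simeq \operatorname{Map}_{LY}(LX,c)$$

shows that X → ℓX is an L-equivalence and that L: R(Y) → C_{/LY} is a left adjoint. The L-equivalences ℓX → Z in R(Y) therefore form a presentable ∞-category, namely the fibre of R(Y)_{ℓX/} → C_{LX/} over the initial object [HTT, 5.5.3.13]. Let Z be its terminal object.

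Given a square from an L-equivalence A → B to Z → Y, the map Z → ℓ(Z⊔_A B) is an L-equivalence. By terminality it has a retraction over Y, which supplies a filler.

*Slices.* For subterminal U, presheaves on C_{/U} are the presheaves on C that map to yU. Representability and L are unchanged, so (F) is inherited.

*Filtered colimits.* Let C = colim C_i. The construction 𝒦 is the free completion under finite colimits, so it commutes with filtered colimits. Factor a given map at some stage, with second factor p.

A transition functor F and its left adjoint G induce an adjunction G_! ⊣ F_!, and both functors preserve L-equivalences. Hence F_!p again has fillers against L-equivalences. Every such lifting problem in the colimit occurs at some stage.

Finally, H: C_i → C is left exact, so H_! is left exact [HTT, 6.1.5.2]. Every map yc → H_!Y factors through the image of some yc′ → Y. So H_!p is representable. ∎

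Theorem A and parts 1–3 of Theorem B follow from Theorem C and Proposition 1, except for right properness. The rest of the paper proves Theorem C, right properness, and B(4).

## 3. The construction

### Orders and presheaves

Let 𝔻 be the category of finite nonempty linear orders and monotone maps. In the pointed version, maps must preserve the least element ⊥. A *face* of I is a nonempty subset, required to contain ⊥ in the pointed version.

Choose a fibrant simplicial category 𝒞 modelling C. Let N be the category of simplicial functors 𝒞^op → sSet with the injective model structure. It is proper and simplicial, its cofibrations are the monomorphisms, and it presents P(C) [HTT, A.3.3.2, 4.2.4.4].

As a category, N consists of the set-valued presheaves on the following category 𝒯. Objects are pairs ([n],u) with u ∈ 𝒞. A morphism ([m],v) → ([n],u) is a map [m] → [n] together with an m-simplex of 𝒞(v,u).

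Define 𝒪: 𝒯 → 𝔻 by 𝒪([n],u) = [n], with a new least element ⊥ adjoined in the pointed version.

### Signatures and structures

We define the following by induction on n:

- signatures ∅ = Σ_0 ⊂ Σ_1 ⊂ ⋯;
- categories 𝒮_n of *structures*, with forgetful functors 𝒮_{n+1} → 𝒮_n and 𝒮_0 = 𝔻;
- compatible lifts 𝒪: 𝒯 → 𝒮_n;
- certain presheaves on 𝒮_n, called *Σ_n-complexes* and described in the next subsection.

A presheaf on an earlier 𝒮_m is regarded as a presheaf on 𝒮_n through the forgetful functor. For any presheaf X on 𝒮_n, put

$$rX=X\circ\mathcal O\in N .$$

The functor r preserves pointwise limits and colimits. We write xg for the pullback of x ∈ X(B) along g: A → B.

The signature Σ_{n+1} adds two kinds of items to Σ_n.

- A *sort* D consists of a reduced Σ_n-complex Y_D and a fibration p_D: Z_D → rY_D that is representable in P(C). We add one for each isomorphism class of Y_D and each equivalence class of representable maps into rY_D.
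- A *symbol* σ consists of a sort D ∈ Σ_n, a subcomplex W_0 of a Σ_n-complex W, a commutative square as below, and a diagonal s: rW → Z_D in its image under r. We add one for each isomorphism class of such data.

$$\begin{array}{ccc}W_0&\xrightarrow{\ t\ }&T_D\\ \downarrow&&\downarrow{\scriptstyle\beta}\\ W&\xrightarrow{\ b\ }&Y_D\end{array}\tag{2}$$

Here T_D is the presheaf of nodes of sort D, defined next. It will satisfy rT_D = Z_D.

A *structure* A consists of an order I_A ∈ 𝔻 and the following data, for all faces J of I_A:

- sets A_D(J) of *nodes over J*, with functorial restrictions to smaller faces;
- *base* maps β: A_D(J) → Y_D(A|J);
- operations σ: W(A|J) → A_D(J), with βσ = b, and with σ = t on W_0.

Here A|J is the structure obtained by keeping only the faces contained in J. The maps β and σ must commute with restrictions. We put T_D(A) = A_D(I_A).

A *morphism* g: A → B consists of an *order map* θ: I_A → I_B in 𝔻 and maps g\*: B_D(J) → A_D(θ⁻¹J), for θ⁻¹J ≠ ∅, commuting with restrictions, bases and operations. These definitions are not circular, since Y_D and W depend only on an earlier signature.

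Call g *dense* if θ is surjective. Every morphism is uniquely a dense morphism followed by a face inclusion B|J → B.

To extend 𝒪, let τ ∈ 𝒯 and put

$$\mathcal O(\tau)_D(J)=Z_D(\tau|J),\qquad \beta=p_D,\qquad \sigma=s .$$

In the pointed version τ|J means the restriction to J∖{⊥}, and there is exactly one node of each sort over {⊥}. Its base is forced because Y_D is reduced. By construction, r(β) = p_D.

Let Σ_∞ be the union of the Σ_n, with structures defined in the same way. Until §5, n ≤ ∞ is arbitrary.

### Cells and complexes

A node is *compound* if it equals σ(f) for some f ∉ W_0. Otherwise it is a *variable*. A structure is *unambiguous* if each compound node determines this pair (σ,f).

As defined below, an element of a complex at A is a dense morphism f: A → w to one of finitely many cells w. It *uses* the nodes in the image of f\*. For Y_D and W, we take the cells in the signature over which these complexes were introduced.

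In an unambiguous structure, the *parts* of a node a are:

- its proper restrictions;
- the nodes used by β(a);
- if a = σ(f) with f ∉ W_0, the nodes used by f.

A structure is *free* if it is unambiguous and the relation "is a part of" is well founded. A *cell* is a free structure with finitely many variables. Faces of cells are cells.

A *complex* is a presheaf X on 𝒮_n whose restriction to dense morphisms is a finite coproduct

$$\coprod_w \operatorname{Dense}(-,w)$$

with each w a cell. A *subcomplex* is a subpresheaf that is a union of summands.

A complex is determined by its cells and compatible attaching morphisms w|J → w′. Hence complexes and their maps may equivalently be defined as presheaves on cells alone. We use this freely, but r always refers to the extension to all structures.

Finite coproducts of complexes, and pushouts along subcomplex inclusions, are complexes when computed pointwise on all structures.

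In the unpointed version, every complex is called *reduced*. In the pointed version, X is *reduced* if X(A) is a singleton whenever |I_A| = 1. It suffices to check this on cells.

A dense morphism g sends the compound node σ(f) to the compound node σ(fg), because W_0 is a union of summands. Consequently:

$$\text{for dense } g \text{ between unambiguous structures, } g^* \text{ sends parts of } a \text{ to parts of } g^*a. \tag{3}$$

## 4. Properties of cells

A *substructure* B of A is a set of nodes that is closed under restrictions, contains the nodes used by the bases of its members, and contains σ(f) whenever it contains the nodes used by f. It comes with a dense morphism A → B. For a complex X, the set X(B|J) consists of those elements of X(A|J) that use only nodes of B.

Let V be a set of variables of an unambiguous structure. Define ⟨V⟩ inductively: a node belongs to ⟨V⟩ if all its parts do and it is either compound or in V. The *support* of a node is the set of variables among the node itself and its iterated parts.

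**Lemma 2.**

1. *⟨V⟩ is a free substructure, with variables V∩⟨V⟩.*
2. *A morphism to a cell is determined by its order map and the images of the variables. If it is dense and these images lie in a substructure, so do all nodes it uses.*
3. *In a free structure, supports are finite, and ⟨V⟩ consists of the nodes with support in V.*
4. *For a dense morphism g between cells, g\* has finite fibres.*

*Proof.* (1) Only closure under operations needs checking. Suppose that f ∈ W(A|J) uses only nodes of ⟨V⟩. If f ∈ W_0, then σ(f) = t(f) is itself used by f, by naturality of t. Otherwise, b(f) and all restrictions of f use only nodes used by f. By induction on |J|, all parts of σ(f) lie in ⟨V⟩.

(2) Use well-founded induction in the cell and the formula g\*σ(f) = σ(fg).

(3) The description of ⟨V⟩ follows by well-founded induction. For finiteness, suppose that the parts of a have finite supports. There are finitely many restrictions of a. The cell of β(a) has finitely many variables, so by (1) and (2) the nodes used by β(a) lie in ⟨V⟩ for a single finite V. The same holds for f if a = σ(f).

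(4) We bound the fibre over a by well-founded induction. It contains finitely many variables. If it contains a compound node σ(f), then a = σ(fg) determines σ, the cell of f and the order map of f. The map f\* sends each variable of that cell into the fibre over a specified part of a. This leaves finitely many choices for f. ∎

Write Δ^K for the presheaf A ↦ 𝔻(I_A,K). Its image under r is the constant simplex Δ^K.

Let P → Δ^K be a map of presheaves, so that each e ∈ P(A) has an order map θ_e: I_A → K. For a face J of K, let P|J consist of the e for which θ_e lands in J. Let P|∂J consist of those for which it lands in a proper face of J.

Suppose given compatible maps P|J → Y_D and P|∂J → T_D. Define P′(A) to consist of pairs (e,a), where e ∈ P(A) and a ∈ A_D(θ_e⁻¹J). We require the base of a, and its restrictions to the nonempty θ_e⁻¹J′ for proper faces J′ ⊂ J, to be those prescribed by the given maps. If θ_e⁻¹J is empty, a is omitted.

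We call this *adjoining a variable over J*. A *tower* is a presheaf obtained from some Δ^K by finitely many such steps.

**Lemma 3.** *The towers are exactly the presheaves represented by cells.*

*Proof.* Let B be a cell with variables V⊔{x}. Suppose that B′ = ⟨V⟩ contains V and all parts of x. Given a morphism A → B′ and a proposed image of x with the correct base and restrictions, extend by the well-founded recursion

$$g^*\sigma(f)=\sigma(fg).$$

The composite fg is already defined, because all nodes used by f are parts of σ(f). Compatibility with restrictions and bases follows from naturality of σ and from βσ = b. Compatibility with operations on W_0 follows from naturality of t.

Thus Hom(−,B) is obtained from Hom(−,B′) by adjoining a variable. The same recursion shows that a cell with order K and no variables represents Δ^K. Ordering the variables of a cell compatibly with the part relation shows that it represents a tower.

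For the converse, take a cell B′ and the base and restrictions of a proposed new variable. Choose an infinite set S at least as large as the signature and the set of nodes of B′. Choose s_0 ∈ S and disjoint subsets S_σ ⊂ S∖{s_0} of cardinality |S|, one for each symbol.

We build a structure U containing B′, by induction on the stage of the signature and then on |J|.

- For each base and each compatible family of proper restrictions, the nodes with these data are those already in B′, together with a copy of S.
- The value σ(f) is forced if f ∈ W_0 or if f uses only nodes of B′. In the remaining cases only its base and restrictions are forced. We choose its label in S_σ, injectively in (J,f).

There are enough labels by Lemma 2(2). The structure U is unambiguous, and the variables V of B′ remain variables. The node x with the proposed data and label s_0 is another variable. Then ⟨V∪{x}⟩ is the required cell.

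The same construction without B′, followed by taking ⟨∅⟩, gives a cell without variables on any order K. ∎

In particular, cells and complexes form essentially small categories, so the signatures are sets.

**Corollary 4.**

1. *A Σ_m-complex is a Σ_n-complex for n ≥ m. Any finite diagram of Σ_∞-complexes comes from a finite stage.*
2. *If X is a complex, so is the pointwise product X×Δ¹.*
3. *For a map of complexes X → Y_D, the pointwise pullback X×_{Y_D}T_D is a complex. In particular T_D is a complex.*

*Proof.* (1) Towers remain towers when the signature grows.

For a Σ_∞-cell c with variables V, let c_n be ⟨V⟩ computed in its underlying Σ_n-structure. The induction in Lemma 2(3) shows that c is the increasing union of the c_n. Once c_n contains V, the cells c_n and c give the same tower. By Lemma 2(2), a dense morphism c → c′ restricts to c_n → c′_n for large n. A finite diagram of complexes is specified by finitely many cells, dense morphisms out of their faces, and equations, so it descends to a finite stage.

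(2) Towers are stable under pullback along Δ^{K′} → Δ^K: replace a variable over J by one for each face of K′ mapping onto J, in order of size. The cells of X×Δ¹ are the pullbacks of the cells w of X to the chains in I_w×[1] that project onto I_w. In the pointed version these chains must contain the least element.

(3) To each cell w of X, adjoin one variable of sort D over each face of I_w, in order of size. ∎

**Lemma 5 (gluing).** *Let (A_i) be a nonempty small diagram of free structures, with a cocone of surjections θ_i: I_{A_i} → K. There are a free structure Π with order K and a cocone π_i: A_i → Π over the θ_i with the following property.*

*For every face J of K and every structure B, possibly of an earlier signature, morphisms Π|J → B with order map φ correspond bijectively to cocones A_i|θ_i⁻¹J → B with order maps φθ_i.*

*Nodes of Π, and elements of complexes at Π|J, are determined by their pullbacks along the π_i.*

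*Proof.* We induct on the signature. A node of sort D over J is an element z ∈ Y_D(Π|J) together with a compatible family of nodes a_i over θ_i⁻¹J such that β(a_i) = zπ_i. Put

$$\sigma(f)=\big(b(f),\,(\sigma(f\pi_i))_i\big).$$

A cocone (g_i) induces the morphism given by g\*a = (β(a)g, (g_i\*a)_i), and this formula is forced. This proves the universal property. The last assertion follows because the θ_i are surjective.

If σ(f) = σ′(f′) are two compound expressions, then σ = σ′ and fπ_i = f′π_i for all i, so f = f′. Thus Π is unambiguous. It is well founded by (3), applied to any one π_i. ∎

## 5. Finite limits and colimits

From now on the signature is Σ_∞. **Let E be the category of reduced complexes.**

We identify Δ¹(A) with the set of initial segments of I_A, by taking the preimage of 0. In the pointed version these segments are nonempty.

**Proposition 6.** *Let X → Y ← X′ be maps of complexes. For a cell A, let F(A) be the set of triples (J,x,x′), where J ∈ Δ¹(A), x ∈ X(A|J), x′ ∈ X′(A), and x and x′|J have the same image in Y. If J is empty, x is omitted. Then F is a complex.*

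*Proof.* Let w and w′ be the cells of x and x′. Their order maps give a map

$$I_A\to (I_w\sqcup\{\infty\})\times I_{w'},$$

where the complement of J goes to ∞. Its image is a chain K. Call (w,w′,K) the *type* of the triple, omitting w if J is empty. There are finitely many types, and the type is invariant under dense morphisms. We show that the triples of any type that occurs form a presheaf Dense(−,c).

Apply Lemma 5 over K to the discrete diagram of all cells equipped with a triple of this type, taken up to isomorphism. We obtain a triple (J,x,x′) at Π. Its equation in Y holds because it holds after each pullback.

Let V be the union of the supports of the images in Π of the variables of w and w′. By Lemma 2, c = ⟨V⟩ is a cell and the triple is defined at c. Every triple of the given type is its pullback along a dense morphism to c.

Suppose that two dense morphisms g,g′: A → c give the same triple. Their order maps agree, by the definition of K. The set of nodes on which g\* and g′\* agree is closed under taking parts. For restrictions and bases this is naturality, and for compound nodes it is unambiguity of A. This set contains the images of the variables of w and w′, so it contains V. Hence g = g′. ∎

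The subcomplex of F where J = I_A is the pullback X×_Y X′ in the category of complexes, and 1 = Δ⁰ is terminal. So complexes have finite limits, computed pointwise on cells, and E is closed under them. These limits need not be pointwise on all structures, and r need not preserve them.

**Proposition 7.** *The category of complexes and the category E have finite colimits.*

*Proof.* We work with presheaves on cells. Let P be the pointwise colimit of a finite diagram of complexes X_i. We will modify P into a complex without changing its maps to complexes.

*Step 1: decomposition.* Forgetting nodes turns a complex X into a presheaf |X| on 𝔻, with one nondegenerate simplex for each cell. Let S = colim |X_i|. There are natural maps P(A) → S(I_A).

Each simplex of S is uniquely the pullback of a nondegenerate simplex along a surjection. The usual Eilenberg–Zilber proof applies in both versions: two such surjections have the same sections in 𝔻, and so are equal.

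With respect to dense morphisms, P therefore splits into summands P_κ, indexed by the finitely many nondegenerate simplices κ of S. Each P_κ is finitely generated under dense morphisms. It is also connected, because taking components commutes with colimits, and X and |X| have the same components under dense morphisms and surjections respectively. Our modifications will preserve both properties.

Fix κ ∈ S(K). Each e ∈ P_κ(A_e) has a surjection θ_e: I_{A_e} → K. Let 𝓔 be the category of these elements, with all morphisms g such that eg = e′ as arrows. We record one observation.

**(†)** Let J be a face of K. Any family of maps φ_e: θ_e⁻¹J → I compatible with the dense arrows of 𝓔 has the form φ_e = φθ_e for a single φ.

Indeed, restricting along a section gives an element e with θ_e bijective, which defines φ. The equation then propagates in both directions along dense arrows, and P_κ is connected.

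*Step 2: a cell for κ.* Let c be the gluing of 𝓔 over K. We claim that c is a cell.

Choose a finite connected subdiagram 𝓔_0 of dense arrows containing generators of P_κ. A node a of c is determined by its pullbacks a_e for e ∈ 𝓔_0. By Lemma 2(4) and connectedness, any one of these determines a up to finitely many choices. So there are only finitely many a for which some a_e with e ∈ 𝓔_0 is a variable.

For every other node a, all a_e with e ∈ 𝓔 are compound. By unambiguity and connectedness, a_e = σ(f_e) for a single σ. The f_e land in a single cell w outside W_0 and are compatible with dense arrows. By (†), their order maps have the form φθ_e.

For an arbitrary arrow g: e′ → e of 𝓔, the composite f_e g is therefore still dense onto w. By unambiguity it equals f_{e′}. So the f_e glue to an element f, and a = σ(f) is compound. This proves the claim.

*Step 3: replacement.* Put Q = colim_{e∈𝓔} Hom(−,A_e) and

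$$P'=P\sqcup_Q \operatorname{Hom}(-,c).$$

A map h from P to a complex X sends P_κ into the summand of a single cell. By (†), as in Step 2, the morphisms h(e) form a cocone on 𝓔. It glues to a unique element of X(c). Hence Hom(P′,X) = Hom(P,X).

The elements of Q whose map to K is surjective are exactly the elements of P_κ, by the co-Yoneda lemma. All other elements lie over nondegenerate simplices of smaller dimension. Thus P′_κ = Dense(−,c), and the other summands of dimension at least that of κ are unchanged.

The remaining summands are still finitely generated. They are still connected, because each new summand Dense(−,c|J) meets the image of Q.

Treating the simplices κ in order of decreasing dimension, we reach a complex after finitely many steps. It is the required colimit.

Finally, in the pointed version E is reflective among complexes. The reflection of X is X⊔_{X_0}1, where X_0 is the subcomplex of cells with one-element order. ∎

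## 6. Homotopy types

The functor r sends subcomplex inclusions to monomorphisms. It therefore sends pushouts along them to homotopy pushouts.

**Proposition 8.** *For X ∈ E, the presheaf rX lies in 𝒦.*

*Proof.* For F → Δ^K in N and θ: Δⁿ → Δ^K, let Γ(F,θ) ∈ N be the object of sections of F over θ. We first show that

$$F\simeq\operatorname*{colim}_{\emptyset\ne K'\subset K}\Gamma(F,K'), \tag{4}$$

where the subsets are ordered by reverse inclusion.

Consider the bisimplicial object (n,m) ↦ ∐_θ Γ(F,θ)_m. For fixed m it is the fibrewise power of F by Δ^m, which deformation retracts onto F. So F is the homotopy colimit of all the Γ(F,θ). The natural map Γ(F, im θ) → Γ(F,θ) is a homotopy equivalence, because a surjection of simplices is a fibrewise homotopy equivalence. Finally, θ ↦ im θ is left adjoint to the inclusion of subsets, so its opposite is cofinal. This proves (4). Its right side is an iterated pushout.

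Now let F be the image under r of a tower. We claim that every Γ(F,θ) is representable in P(C). For F = Δ^K it is terminal.

Suppose that F′ → F comes from adjoining a variable of sort D over J. Put B = θ⁻¹Δ^J, which is a simplex or empty. Let B_0 ⊂ B be the preimage of the union of the proper faces of J. By the definition of 𝒪, the map Γ(F′,θ) → Γ(F,θ) is a pullback of the fibration

$$Z_D^{B}\longrightarrow Z_D^{B_0}\times_{(rY_D)^{B_0}}(rY_D)^{B}.$$

For B empty this is an isomorphism. Otherwise, pull it back along the weak equivalence rY_D → (rY_D)^B. By right properness we obtain an equivalent map, which runs between finite powers of Z_D in P(C)_{/rY_D}. Since C has finite limits, these powers are representable over rY_D, and every map between them is representable. The claim follows by induction on the tower.

By (4) and Lemma 3, r Hom(−,c) lies in 𝒦 for every cell c.

A complex is built by attaching its cells c, in order of size, along the subcomplexes ∂c of non-dense morphisms. The cells of ∂c are smaller than c, so induction on the maximal size of a cell finishes the proof. In the pointed version, run this induction over the complexes having exactly one cell with one-element order. They include the reduced complexes and every ∂c with |I_c| > 1. ∎

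## 7. The model structure

Let γ = Lr: E → C. Let O be the initial object of E, which is ∅ in the unpointed version and 1 in the pointed version. Define three classes of maps.

- The *weak equivalences* 𝒲 are the maps inverted by γ.
- The *cofibrations* are the *sieves*: the inclusions χ⁻¹(0) ⊂ W for maps χ: W → Δ¹.
- The *fibrations* are the maps with the right lifting property against trivial cofibrations.

Sieves are subcomplex inclusions. In the unpointed version, ∅ → X is always a sieve.

Sieves compose. If W_0 ⊂ W is given by segments J_0(e), and W_1 ⊂ W_0 by segments J_1, then W_1 ⊂ W is given by

$$J(e)=J_1\big(e|J_0(e)\big), \tag{5}$$

understood to be empty when J_0(e) is empty. Sieves are also closed under retracts, since a retract of a monomorphism is a pullback of it. So the retract and two-out-of-three axioms hold.

For f: X → Y, let M(f) be the complex of Proposition 6 for the diagram X → Y ← Y. A map W → M(f) consists of a map W → Y, a map χ: W → Δ¹, and a lift to X on the sieve χ⁻¹(0). We obtain a factorization

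$$X\longrightarrow M(f)\xrightarrow{\ q\ }Y$$

whose first map is a sieve. If X is reduced, so is M(f).

**Lemma 9.** *Let X ∈ E. Let Y be an object Y_1 of E, or a pullback Y_1×_{Y_D}T_D with Y_1 ∈ E. Then q has the right lifting property against sieves, and rq is a homotopy equivalence.*

*Proof.* In a lifting problem against W_0 ⊂ W, the top map specifies a sieve W_1 ⊂ W_0 and a lift W_1 → X. Formula (5) extends these data to W.

Let M_0 ⊂ M(f) be the subcomplex of triples (J,x,x′) in which x is omitted or lies in O. In the unpointed version, M_0 = Y. In the pointed version, write o: 1 → Y for the base point induced by f. We claim that on all structures A,

$$M_0(A)=\{(J,x'):x'|J=o\}.$$

This holds on cells, so it suffices to see that the right side is a complex. For Y = Y_1 it is a subcomplex of Y_1×Δ¹. For Y = Y_1×_{Y_D}T_D, take each cell w of that subcomplex, with its segment J_w. Adjoin a variable over each face not contained in J_w, prescribing restrictions to faces of J_w by o. The resulting cells represent the right side.

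In both versions, the fibre of rM_0 → Δ¹ over the vertex 1 is therefore rY. In the pointed version this uses that Y(𝒪(τ)|{⊥}) is a singleton.

This fibre is also the fibre of rM(f). Indeed, an element over the vertex 1 has the smallest possible segment, namely ∅ or {⊥}. So does its cell, which therefore lies in M_0.

Intersecting initial segments defines a map M(f)×Δ¹ → M(f) over Y. By Corollary 4(2), applying r gives a homotopy over rY from the identity to a map into this fibre. Thus rq is a homotopy equivalence. ∎

**Factorization and lifting for cofibrations.** Lemma 9 factors every map of E as a cofibration followed by a trivial fibration q. If f is itself a trivial fibration, its first factor is a trivial cofibration. The retract argument then makes f a retract of q, so f lifts against all cofibrations.

The retract argument also characterizes cofibrations by lifting against trivial fibrations. Hence they are stable under pushout. Since γ preserves pushouts along cofibrations, trivial cofibrations are stable under pushout, and left properness holds.

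**The other factorization.** Let f: X → Y be a map of E, and suppose that rf has a factorization rX → Z → rY as in (F).

By Corollary 4(1), there is a sort D with Y_D = Y such that p_D models Z → rY. Since p_D is a fibration and all objects of N are cofibrant, the first factor is represented by a map s: rX → Z_D over rY. The symbol for ∅ ⊂ X and s gives a map g: X → T_D over Y with rg = s. Consider

$$X\longrightarrow M(g)\longrightarrow T_D\longrightarrow Y. \tag{6}$$

By Lemma 9, the first map is a trivial cofibration in E, and the second lifts against all sieves.

It remains to lift a trivial cofibration W_0 ⊂ W against T_D → Y. Such a lifting problem is a square (2), and it is defined at a finite stage. By (F), its image under r has a filler in P(C). Since rW_0 → rW is a cofibration and p_D is a fibration, homotopy extension in N_{/rY} gives a strict filler. The corresponding symbol is a lift W → T_D.

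Thus M(g) → Y is a fibration. **If (F) holds, E is a model category.**

**Fibrant targets, without (F).** Take a sort over Y = 1 with Z_D ≃ yc. The construction of X → M(g) then gives:

**(∗)** Every map γX → c in C is equivalent, under γX, to the image of a cofibration X → X′ with rX′ ≃ yc.

Let Y be fibrant, and apply (∗) to the identity of γY. The resulting trivial cofibration Y → Y′ has a retraction. So the unit rY → yLrY is a retract of an equivalence, and rY is representable.

For any X → Y, the factorization rX → yLrX → rY is therefore of the kind required by (F), and (6) applies. This proves the axioms asserted in B(4).

**Right properness in B(1) and B(2).** In these cases we may choose p_D in (6) to model a pullback of a map yc′ → yc between representables.

Let Y′ → Y be a weak equivalence, and put T′ = Y′×_Y T_D. By Corollary 4(3), rT′ = rY′×_{rY}Z_D, and this is a homotopy pullback. By (1), rT′ → rT_D is an L-equivalence.

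The pullback of M(g) to Y′ is M(g′), where g′: X×_Y Y′ → T′ is the pullback of g. By Lemma 9, M(g′) → M(g) is a weak equivalence. Every fibration f is a retract over Y of the fibration in (6), so E is right proper.

**The localization.** We use the dual of [Ci, §7.5], in the following form. Consider a finitely cocomplete category with weak equivalences satisfying two-out-of-three and with a subcategory of cofibrations. Suppose that cofibrations and trivial cofibrations are stable under pushout, and that every map factors as a cofibration followed by a weak equivalence. Then:

- the localization has finite colimits;
- each of its arrows is equivalent to the image of an arrow of the category;
- a functor to a finitely cocomplete ∞-category that inverts weak equivalences, and preserves the initial object and pushouts along cofibrations, induces a functor preserving finite colimits.

These hypotheses hold for E and γ, with or without (F). So the induced functor

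$$G\colon E[\mathcal W^{-1}]\to C$$

is conservative and preserves finite colimits. By (∗), every map GX → c lifts, up to equivalence under GX, to a map out of X. Taking X initial shows that G is essentially surjective.

Given φ: GX → GY, lift (φ,id): G(X⊔Y) → GY to a map X⊔Y → Y′. By conservativity, Y → Y′ is invertible, so φ is in the image of G. Thus G is surjective on components of mapping spaces.

The three properties of G just used pass to undercategories. Apply the same conclusion under Sⁿ⁻¹⊗X. It says that, for any map Sⁿ⁻¹ → Map(X,Y), every extension of its image in Map(GX,GY) over the disc lifts, up to homotopy relative to the boundary. As this holds for all n ≥ 0, G is fully faithful.

Hence E presents C. This completes the proofs of Theorems A, B and C. ∎

## References

- [AC] O. Antolín Camarena, *A whirlwind tour of the world of (∞,1)-categories*, arXiv:1303.4669.
- [CHK] C. Cassidy, M. Hébert, G. M. Kelly, *Reflective subcategories, localizations and factorization systems*, J. Austral. Math. Soc. 38 (1985).
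- [Ch] E. M. Cherradi, *Internal languages of locally cartesian closed (∞,1)-categories*, arXiv:2509.03371.
- [Ci] D.-C. Cisinski, *Higher Categories and Homotopical Algebra*, Cambridge University Press, 2019.
- [D] D. Dugger, *Combinatorial model categories have presentations*, Adv. Math. 164 (2001).
- [HTT] J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.
- [KS] K. Kapulkin, K. Szumiło, *Internal languages of finitely complete (∞,1)-categories*, Selecta Math. 25 (2019).
- [M] Y. Maruyama, *Homotopy type theory and elementary ∞-toposes: proof of the internal language conjecture*, arXiv:2612.00624.
- [N] T. Nikolaus, *Algebraic models for higher categories*, Indag. Math. 21 (2011).
- [P] G. Plotkin, *A note on inductive generalization*, Machine Intelligence 5 (1970).
- [R1] N. Rasekh, *Filter quotient model structures*, arXiv:2508.07735.
- [R2] N. Rasekh, *Filter quotients and non-presentable (∞,1)-toposes*, J. Pure Appl. Algebra 225 (2021).
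- [R3] N. Rasekh, *Non-standard models of homotopy type theory*, arXiv:2508.07736.
- [S] K. Szumiło, *Homotopy theory of cocomplete quasicategories*, Algebr. Geom. Topol. 17 (2017).
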